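# The algebra generated by inner derivations: a short proof by flipping tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Shulman and V. Shulman proved that, for several classes of algebras and Banach algebras, the inner derivations generate all elementary operators $x\mapsto\sum a_ixb_i$ with $\sum a_ib_i=\sum b_ia_i=0$. We derive all their cases from one short lemma about the flip $a\otimes b\mapsto b\otimes a$. The proof needs no classification of Lie ideals, no Burnside or Lomonosov theorem, and no spectral synthesis theorem. It extends to every unital symmetrically amenable Banach algebra. We also give short proofs of their two applications.

## 1. Statement and earlier work

Let $B$ be a unital algebra over a field $k$ of characteristic $0$. The algebra $E=B\otimes B^{\mathrm{op}}$ has product $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$. It acts on every $B$-bimodule by $(a\otimes b)\cdot x=axb$, and
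$$d_a=a\otimes1-1\otimes a$$
acts as the inner derivation $x\mapsto[a,x]$. Let $T=T(B)$ be the span of all products $d_{a_1}\cdots d_{a_n}$ with $n\ge1$, and put
$$N=N(B)=\Big\{\sum a_i\otimes b_i:\ \sum a_ib_i=\sum b_ia_i=0\Big\}.$$

For a complex Banach algebra $B$, let $\widehat E=B\widehat\otimes B^{\mathrm{op}}$ be the projective tensor product. Let $\overline T$ be the closure of $T$ in $\widehat E$, and define $\widehat N\subset\widehat E$ by the same two equations. A product of subspaces means the span of the products. We write $\mathcal F(X)$ and $\mathcal K(X)$ for the finite-rank and the compact operators on $X$.

**Theorem 1.** *We have $T=N$ in each of the following cases:*

* (a) *$B$ is generated by $1$ and one other element;*
* (b) *$B$ is finite-dimensional and semisimple;*
* (c) *$B=\mathcal F(X)+k1$ for a vector space $X$.*

**Theorem 2.** *For a unital Banach algebra $B$, we have $\overline T=\overline N=\widehat N$ in each of the following cases:*

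* (a) *the polynomials in one element are dense in $B$;*
* (b) *$B=C(K)$ with $K$ compact, or $B=\ell^1(G)$ with $G$ an abelian group;*
* (c) *$B=\mathcal K(H)+\mathbb C1$ for a Hilbert space $H$;*
* (d) *$B$ is commutative and the diagonal is a set of synthesis for $\widehat E$, that is, it is the hull of only one closed ideal.*

*In addition:*

* (e) *if $X$ is a Banach space with the approximation property and $B=\mathcal K(X)+\mathbb C1$, then $\widehat N^2$, $N^2$ and $T^2$ have the same closure.*

Let these tensors act on any bimodule. Theorem 1 then says that the inner derivations generate exactly the operators $x\mapsto\sum a_ixb_i$ with $\sum a_ib_i=\sum b_ia_i=0$. Theorem 2(a)–(d) says the same for norm closures on Banach bimodules.

### Earlier proofs

Over $\mathbb C$ these theorems are due to T. Shulman and V. Shulman [SS], except that they prove 2(c) only for the resulting operators on the single bimodule $\mathcal K(H)$, with $H$ separable. Their methods are listed below, with the numbering of the arXiv version.

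| Case | In [SS] | Method |
|---|---|---|
| 1(a), 2(a) | 2.3, 3.1 | Induction on degree, then approximation |
| 1(b) | 2.11 | Classification of the Lie ideals of $M_n$ and Burnside's theorem |
| 1(c), 2(e) | 2.13, 4.1 | Reduction to 1(b) |
| 2(b), 2(d) | 3.3–3.5 | Partitions of unity and spectral synthesis (Varopoulos's theorem for $C(K)$) |
| 2(c), weaker form | 4.2–4.5 | Lomonosov's lemma, a density theorem for compact operators, and the classification of weak\* closed Lie ideals of $B(H)$ |

The only later proof of any of these cases that I know is by Brešar and Špenko [BŠ, Corollary 3.6]. They obtain 1(b) for central simple algebras in characteristic $0$, using Herstein's theory, a theorem on functional identities and the Jacobson density theorem. The related question whether $N$ is spanned by tensors $a\otimes b$ with $ab=ba=0$ is studied in [BB].

### What is new

The new step is Lemma 4. The flip acts as $-1$ on $N/T$, which forces every $d_{[a,b]}$ to act on $N/T$ as zero. This gives a single criterion.

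Write $t\mapsto t^\circ$ for the flip. A *symmetric diagonal* is an element $u\in E$ such that
$$u^\circ=u,\qquad u\cdot1=1,\qquad d_au=0\quad(a\in B).$$
A *symmetric approximate diagonal* is a bounded net $(u_\lambda)$ in $\widehat E$ that satisfies the first two conditions and has $d_au_\lambda\to0$ for each $a$. Up to the normalization $u_\lambda\cdot1=1$, its existence is Johnson's *symmetric amenability* [J].

**Theorem 3.** *If $B$ has a symmetric diagonal, then $N=T=T^2$. If a unital Banach algebra $B$ has a symmetric approximate diagonal, then $\widehat N=\overline T$.*

Sections 2–4 prove Theorems 1–3, with all diagonals written down explicitly. Section 5 proves the two applications in [SS]. Only textbook facts are assumed.

## 2. The flip lemma

In this section $E,N,T$ may also be read as $\widehat E,\widehat N,\overline T$. In that case the sums are series with $\sum\|a_i\|\|b_i\|<\infty$, and the proofs are unchanged.

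Direct multiplication gives $(st)^\circ=t^\circ s^\circ$, $d_a^\circ=-d_a$, and
$$d_ad_b=ab\otimes1+1\otimes ba-a\otimes b-b\otimes a.\tag{1}$$
In particular $[d_a,d_b]=d_{[a,b]}$. Since $N=\{t:\ t\cdot1=t^\circ\cdot1=0\}$, we have $T\subset N$ and $NEN\subset N$. For $t=\sum a_i\otimes b_i\in N$ we also have the standard formulas
$$t=\sum(1\otimes b_i)\,d_{a_i}=\sum d_{a_i}\,(1\otimes b_i).\tag{2}$$

Write $\equiv$ for congruence modulo $T$. It is preserved by multiplication by any $d_a$.

**Lemma 4.** *For $t\in N$ and $a,b\in B$,*
$$\text{(i)}\ \ t^\circ\equiv-t,\qquad\text{(ii)}\ \ d_at\equiv-td_a,\qquad\text{(iii)}\ \ d_{[a,b]}\,t\equiv0.$$

*Proof.* (i) If $t=\sum a_i\otimes b_i$, then (1) gives $t+t^\circ=-\sum d_{a_i}d_{b_i}$.

(ii) Applying (i) twice, $d_at\equiv-(d_at)^\circ=t^\circ d_a\equiv-td_a$.

(iii) Applying (ii) twice, $d_a(d_bt)\equiv-d_btd_a\equiv d_bd_at$. ∎

If $B$ is commutative, (ii) says that $d_aN\subset T$. Also $N$ is then an ideal of $E$, so (2) yields
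$$N^2\subset T\qquad(B\text{ commutative}).\tag{3}$$

## 3. Proof of Theorem 3

Let $u=\sum x_j\otimes y_j$ be a symmetric diagonal, and let $a\in B$ and $t\in N$. Put $z=u\cdot a=\sum x_jay_j$. This is the usual averaging onto the centre (compare [J] and [ABEV, §3]). Since $\sum y_jx_j=1$,
$$z-a=\sum[x_ja,y_j],\qquad [b,z]=(d_bu)\cdot a\quad(b\in B).\tag{4}$$
By the first equation and Lemma 4(iii), followed by Lemma 4(ii),
$$2d_at\equiv2d_zt\equiv d_zt-td_z.\tag{5}$$
By the second equation $z$ is central, so the right side of (5) is zero. Hence $TN\subset T$.

The element $1-u$ lies in $N$ and is fixed by the flip, so $1-u\in T$ by Lemma 4(i). Also $ud_a=-(d_au)^\circ=0$ for every $a$, so $ut=0$ by (2). Therefore
$$t=(1-u)t\in TN\subset T.$$
Thus $N=T$, and the same equation shows that $N=T^2$.

In the Banach case, use $u_\lambda$ and $z_\lambda=u_\lambda\cdot a$. Then (5) holds modulo $\overline T$ for every $t\in\widehat N$. The net $(z_\lambda)$ is bounded, and $[b,z_\lambda]\to0$ for every $b$ by (4). Hence $d_{z_\lambda}t-td_{z_\lambda}\to0$, so $d_at\in\overline T$. This gives $\overline T\widehat N\subset\overline T$. As before $1-u_\lambda\in\overline T$, and $u_\lambda t\to0$ by (2) and boundedness. So $t=\lim(1-u_\lambda)t\in\overline T$. ∎

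## 4. Proofs of Theorems 1 and 2

**1(a).** Let $a$ be the generator, and put $x=a\otimes1$ and $y=1\otimes a$. By (2), each $t\in N$ equals $(x-y)P(x,y)$ for some polynomial $P$. Choose a polynomial $f$ with $f'(s)=P(s,s)$. By Taylor's formula, $t-(f(x)-f(y))$ is a multiple of $(x-y)^2$. Thus $t\in d_{f(a)}+N^2\subset T$ by (3).

**1(b).** Both $T$ and $N$ commute with extension of scalars, and in characteristic $0$ such an extension preserves semisimplicity. So we may assume that $k$ is algebraically closed. By Wedderburn's theorem $B=\bigoplus_rM_{n_r}(k)$. In terms of matrix units, put
$$u=\sum_r\frac1{n_r}\sum_{i,j}e^r_{ij}\otimes e^r_{ji}.\tag{6}$$
Clearly $u^\circ=u$ and $u\cdot1=1$. For $a=e^r_{pq}$, both $(a\otimes1)u$ and $(1\otimes a)u$ equal $n_r^{-1}\sum_je^r_{pj}\otimes e^r_{jq}$. So $u$ is a symmetric diagonal, and $N=T=T^2$ by Theorem 3.

**1(c).** Given finitely many finite-rank operators, write $X=Y\oplus Z$, where $Y$ is finite-dimensional and contains their ranges, and they all vanish on $Z$. They then lie in the semisimple unital subalgebra $\operatorname{End}(Y)\oplus k1_Z$ of $B$. So every $t\in N(B)$ lies in $N(C)$ for a subalgebra $C$ covered by 1(b). Hence $N=T=T^2$.

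The same proof applies to the bounded finite-rank operators on a Banach space, with $Z$ chosen closed.

For Theorem 2(a)–(d), it suffices to show that $\widehat N\subset\overline T$.

**2(a).** By (2), $\widehat N$ lies in the closed span of the elements $(1\otimes b)d_a$, where $a$ and $b$ are polynomials in the generator. These elements lie in $T$ by 1(a).

**2(b) and 2(c).** In each case $B$ is the closed span of a group $G$ of invertible elements of norm one, and $G$ is abelian or locally finite:

* For $\ell^1(G)$, take the point masses.
* For $C(K)$, take the unimodular functions. A real $f$ with $|f|\le1$ is the average of $f\pm i\sqrt{1-f^2}$.
* For $\mathcal K(H)+\mathbb C1$, take the signed permutations of an orthonormal basis that fix all but finitely many basis vectors. Their span contains $1$ and all matrix units.

Such a group has a net of finite sets $S$ with $|gS\,\triangle\,S|/|S|\to0$ for every $g\in G$. In the locally finite case, take the finite subgroups. In the abelian case, take large boxes $\{-n,\dots,n\}^r\times\Phi$ in the finitely generated subgroups $\mathbb Z^r\times\Phi$, where $\Phi$ is finite.

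Put $w_g=g\otimes g^{-1}$. Then
$$w_gw_h=w_{gh},\qquad w_g^\circ=w_{g^{-1}},\qquad w_g\cdot1=1,\qquad d_g=(1\otimes g)(w_g-1).$$
The average $v_S=|S|^{-1}\sum_{h\in S}w_h$ therefore satisfies $\|v_S\|\le1$ and $\|d_gv_S\|\le|gS\,\triangle\,S|/|S|$. By linearity and density, $d_av_S\to0$ for every $a\in B$. So $u_S=v_Sv_S^\circ$ is a symmetric approximate diagonal, and Theorem 3 applies.

**2(d).** A character $\varphi\otimes\psi$ annihilates all the $d_a$ exactly when $\varphi=\psi$. By (2), the hull of $\widehat N$ is therefore the diagonal. The closure of $\widehat N^2$ has the same hull, so it equals $\widehat N$ by hypothesis. Now apply (3).

**2(e).** The subalgebra $B_0=\mathcal F(X)+\mathbb C1$ is dense in $B$. By (2), $\widehat N^2$ lies in the closed span of the elements $d_a(1\otimes b)d_c$ with $a,b,c\in B_0$. These elements belong to $N(B_0)$, which equals $T(B_0)^2$ by the proof of 1(c). Hence $T^2\subset N^2\subset\widehat N^2\subset\overline{T^2}$.

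This completes the proofs of Theorems 1 and 2. ∎

## 5. The two applications

### Lie algebras containing a masa

**Theorem 5** ([SS, 6.5]). *Let $H$ be a separable Hilbert space, and let $\mathcal L\subset B(H)$ be a Lie algebra containing a maximal abelian selfadjoint algebra $D$. If $\mathcal L$ has no nontrivial closed invariant subspace, then it is ultraweakly dense in $B(H)$.*

The proof in [SS] uses the theory of supports of bimodules and two density theorems of Arveson. Steps 1 and 2 below keep the averaging and the commutator identity from [SS], but avoid supports. Step 3 proves the required theorem of Arveson [A] directly, by a localization of the kind familiar from operator synthesis.

*Proof.* We may assume that $\mathcal L$ is ultraweakly closed.

*Step 1: $\mathcal L$ is a $D$-bimodule.* Let $x\in\mathcal L$ and let $p\in D$ be a projection. Let $C\subset D$ be a finite-dimensional unital \*-subalgebra containing $p$, with minimal projections $p_i$. The tensor $p\otimes1-\sum p_ip\otimes p_i$ lies in $N(C)=T(C)$. Hence
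$$px-\sum p_i\,px\,p_i\in\mathcal L.$$
The sum has norm at most $\|x\|$ and commutes with $C$. As $C$ increases, these sums have an ultraweak cluster point, and it lies in $D'=D\subset\mathcal L$. So $px\in\mathcal L$, and $xp=px-[p,x]\in\mathcal L$. The claim follows because the projections span a dense subspace of $D$.

*Step 2: $q\mathcal Lp\ne0$ for all nonzero projections $p,q\in D$.* Let $r$ be the projection onto $(\mathcal LpH)^\perp$. By Step 1, $r\in D'=D$. Also $r\mathcal Lp=0$, and in particular $rp=0$. For $x,y\in\mathcal L$ we get
$$rxyp=r[rx,yp]p\in r\mathcal Lp=0.$$
So the closed span of $\mathcal LpH$ is invariant under $\mathcal L$. It is nonzero, so it equals $H$, and the claim follows.

*Step 3: $\mathcal L=B(H)$.* Write $H=L^2(\mu)$ and $D=L^\infty(\mu)$ with $\mu$ finite. Let $\varphi$ be an ultraweakly continuous functional that vanishes on $\mathcal L$. It has the form
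$$\varphi(x)=\langle(x\otimes1)\xi,\eta\rangle,\qquad\xi,\eta\in H\otimes\ell^2=L^2(\mu;\ell^2).$$
Take $\xi_0,\eta_0\in\ell^2$ in the essential ranges of $\xi$ and $\eta$, and let $\varepsilon>0$. Let $p$ and $q$ be the indicator functions of the sets $\{\|\xi-\xi_0\|<\varepsilon\}$ and $\{\|\eta-\eta_0\|<\varepsilon\}$. By Steps 1 and 2, there is an $x=qxp\in\mathcal L$ of norm one.

Define bounded operators $H\to L^2(\mu;\ell^2)$ by
$$Vf=pf\xi,\qquad V_0f=pf\xi_0,\qquad Wf=qf\eta,\qquad W_0f=qf\eta_0.$$
Then $\|V-V_0\|\le\varepsilon$ and $\|W-W_0\|\le\varepsilon$. For bounded $f$ and $g$,
$$\langle(x\otimes1)Vf,Wg\rangle=\varphi(\bar gxf)=0.$$
Thus $W^*(x\otimes1)V=0$, whereas $W_0^*(x\otimes1)V_0=\langle\xi_0,\eta_0\rangle x$. Subtracting gives
$$|\langle\xi_0,\eta_0\rangle|\le\varepsilon\,(\|\xi_0\|+\|\eta_0\|+\varepsilon).$$
Since $\varepsilon$ is arbitrary, the two essential ranges are orthogonal. Hence $\xi\in H\otimes R$ and $\eta\in H\otimes R^\perp$ for some closed subspace $R\subset\ell^2$, and $\varphi=0$. By the Hahn–Banach theorem, $\mathcal L=B(H)$. ∎

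### Lie ideals in tensor products with a UHF algebra

**Theorem 6** ([SS, 5.3]). *Let $A$ be a unital Banach algebra, let $F$ be a UHF algebra with normalized trace $\tau$, and put $F_\tau=\ker\tau$. Every closed Lie ideal $L$ of $A\widehat\otimes F$ has the form*
$$L=M\otimes1+\overline{I\otimes F_\tau},$$
*where $M$ is a closed Lie ideal and $I$ is a closed ideal of $A$.*

We average as in [SS], but do not need the algebraic classification of Lie ideals quoted there.

*Proof.* Write $F=\overline{\bigcup F_n}$, where the $F_n$ are increasing unital matrix subalgebras of size at least $2$. Let $u_n$ be the diagonal (6) of $F_n$. It is the average of $g\otimes g^{-1}$ over the signed permutation matrices, so $\|u_n\|\le1$. Thus $(u_n)$ is a symmetric approximate diagonal for $F$. Also $u_n\cdot x\to\tau(x)1$ for all $x\in F$, because equality holds when $x\in F_n$.

Regard $A\widehat\otimes F$ as an $F$-bimodule through the second factor. By Theorem 3, $L$ is invariant under $N(F)$. For $s,c\in F_\tau$, the tensors
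$$1-u_n\qquad\text{and}\qquad(1-u_n)(s\otimes1)\,u_n\,(c\otimes1)(1-u_n)$$
form bounded sequences in $N(F)$. Their actions on $F$ converge pointwise to $x\mapsto x-\tau(x)1$ and $x\mapsto\tau(cx)s$. For any $c\in F$, define $\phi_c:A\widehat\otimes F\to A$ by $\phi_c(a\otimes x)=\tau(cx)a$. Put
$$M=\{a:\ a\otimes1\in L\},\qquad I=\{a:\ a\otimes F_\tau\subset L\}.$$
Passing to the limit gives $\phi_1(L)\subset M$, and $\phi_c(L)\subset I$ for $c\in F_\tau$.

Both $M$ and $I$ are closed, and $M$ is clearly a Lie ideal. For $a\in A$ and $b\in I$, the space $L$ contains
$$[a\otimes e_{11},b\otimes e_{12}]=ab\otimes e_{12},\qquad[b\otimes e_{12},a\otimes e_{22}]=ba\otimes e_{12},$$
where the $e_{ij}$ are matrix units of $F_1$. Applying $\phi_{e_{21}}$ shows that $I$ is an ideal.

Finally, let $P_n:F\to F_n$ be the trace-preserving conditional expectation, and let $(c_j)$ be a $\tau$-orthonormal basis of $F_n\cap F_\tau$. For $z\in L$,
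$$(\mathrm{id}\otimes P_n)z-\phi_1(z)\otimes1=\sum_j\phi_{c_j^*}(z)\otimes c_j\in I\otimes F_\tau.$$
The $P_n$ are contractions that converge pointwise to the identity. Hence $z\in M\otimes1+\overline{I\otimes F_\tau}$. The reverse inclusion holds by the definitions of $M$ and $I$. ∎

## 6. Two remarks on counterexamples

**The commutative case in full.** For commutative $B$, (3) gives $T=\{d_a:a\in B\}+N^2$. Since $N/N^2$ is the module $\Omega^1_B$ of Kähler differentials,
$$N/T\cong\Omega^1_B/dB.$$
So $T=N$ exactly when every $1$-form is exact. The non-exact forms $x_2\,dx_1$ and $dx/x$ recover the counterexamples $k[x_1,x_2]$, $k[x,x^{-1}]$ and $k(x)$ of [SS, 2.7].

**A correction.** For any $B$, the element $t=d_a(b\otimes1)d_a$ lies in $T$. Indeed, $t+t^\circ\in T$ by Lemma 4(i), and $t-t^\circ=d_ad_bd_a$. Remark 2.9 and Corollary 2.10 of the arXiv version of [SS] assert that $t\notin T$ when $a,b$ are the generators of a polynomial or free algebra. That assertion is therefore incorrect. None of the positive results of [SS] depends on it.
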